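\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\wg}{\wedge}
\newcommand{\ep}{\varepsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{\normalfont{\textit{Remark}}}
\numberwithin{equation}{section}

\begin{document}
\title[A sharp inequality for Gauduchon holomorphic sectional curvature]{A sharp inequality for the Gauduchon holomorphic sectional curvature of compact Hermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

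\begin{abstract}
Chen and Nie classified the compact Hermitian surfaces whose holomorphic sectional curvature with respect to a canonical connection $D^t_s$ is pointwise constant. We strengthen this to an inequality that needs no curvature assumption. On every compact Hermitian surface, and for every $D^t_s$, the total variance of the holomorphic sectional curvature is at least $\frac{4\pi^2}{45}(3c_2-c_1^2)$. Equality holds exactly for K\"ahler-Einstein metrics and for the Hopf examples of Chen-Nie. We determine the non-rational deformation classes on which the bound is optimal, and obtain a sharp gap theorem. We also show that the zero curvature part of the Chen-Nie conjecture fails in every dimension $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}
This paper studies how far the holomorphic sectional curvature of a compact Hermitian surface must be from pointwise constant. Let $(M,J,g)$ be a Hermitian manifold with Levi-Civita connection $\na^{LC}$ and Chern connection $\na^c$. Let $\na^l$ be the Lichnerowicz connection, the projection of $\na^{LC}$ to $T^{1,0}M$. The Gauduchon connections \cite{G97} and the canonical connections of Zhao-Zheng \cite{ZZ} are
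$$\na^t=t\na^c+(1-t)\na^l,\qquad D^t_s=(1-s)\na^t+s\na^{LC},\qquad (t,s)\in\mathbb R^2.$$
The holomorphic sectional curvature $H$ of $D^t_s$ depends on $(t,s)$ only through the number
$$\chi=\tfrac14\left((1-t+ts)^2+s^2\right).$$
The Chern, Lichnerowicz, Levi-Civita and Strominger (Bismut) connections have $\chi=0,\frac14,\frac12,1$ respectively, and only the Chern connection has $\chi=0$.

Compact surfaces on which $H$ is pointwise constant were classified by Apostolov-Davidov-Mu\v{s}karov \cite{ADM} for $\na^c$ and $\na^{LC}$, following work of Balas-Gauduchon \cite{BG} and Sato-Sekigawa \cite{SS}. Chen-Zheng \cite{CZ} treated the Strominger connection and found the admissible metrics on isosceles Hopf surfaces (Definition \ref{def:adm}). The general result is the following \cite{CN}. We state it so as to include finite quotients.

\begin{thm}[Chen-Nie]\label{thm:CN}
If the holomorphic sectional curvature of $D^t_s$ on a compact Hermitian surface $(M,g)$ is pointwise constant, then either $g$ is K\"ahler, or $\chi=1$ and $(M,g)$ is finitely covered by an isosceles Hopf surface with an admissible metric.
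\end{thm}

Chen-Li \cite{CL}, building on \cite{HW} and \cite{CZ26}, extended Theorem \ref{thm:CN} to locally conformally K\"ahler manifolds of any dimension. Here we remove its curvature hypothesis instead. For $x\in M$ let $\mathbb P_x$ be the set of complex lines in $T_xM$, with its unitarily invariant probability measure $d\Sigma$, and let $\ov H(x)$ be the mean of $H$ over $\mathbb P_x$. We define the \emph{total variance} of $H$ by
$$\V_{t,s}(g)=\int_M\int_{\mathbb P_x}\big(H(\Sigma)-\ov H(x)\big)^2\,d\Sigma\,dV_g .$$
On a surface it is scale invariant, and it vanishes exactly when $H$ is pointwise constant. Our main result bounds it by the Chern numbers of $M$.

\begin{thm}\label{thm:main}
For every compact Hermitian surface $(M,g)$ and every $(t,s)\in\mathbb R^2$,
\begin{equation}\label{main}
\V_{t,s}(g)\ \geq\ \frac{4\pi^2}{45}\,(3c_2-c_1^2).
\end{equation}
Equality holds if and only if (i) $g$ is K\"ahler-Einstein, or (ii) $\chi=1$ and $(M,g)$ is finitely covered by an isosceles Hopf surface with an admissible metric.
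\end{thm}

Thus, when K\"ahler-Einstein metrics exist, they are precisely the minimizers of $\V_{t,s}$ among all Hermitian metrics, for every canonical connection.

\begin{remk}
For K\"ahler metrics, \eqref{main} is a form of the classical Chern-Weil computation behind the Miyaoka-Yau inequality. Our argument gives back Theorem \ref{thm:CN} as the case $\V_{t,s}(g)=0$, and it does not use the classification of self-dual Hermitian surfaces in \cite{ADM}. See Remark \ref{rem:recover}.
\end{remk}

The bound is optimal on many surfaces where it is not attained. Let $\nu_{t,s}(M)$ be the infimum of $\V_{t,s}$ over all Hermitian metrics on all surfaces deformation equivalent to $M$.

\begin{thm}\label{thm:inf}
Let $M$ be a compact complex surface which is not rational. If $\chi>0$, then
\begin{equation}\label{inf}
\nu_{t,s}(M)=\frac{4\pi^2}{45}\max\{3c_2-c_1^2,\,0\}
\end{equation}
holds if and only if $M$ is minimal and is not of class VII with $b_2>0$. The same is true for the Chern connection with one exception: a minimal ruled surface of genus $q\geq2$ has $\nu_{1,0}(M)=\frac{16\pi^2}{3}(q-1)$.
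\end{thm}

In particular we find all deformation classes in which $H$ can be arbitrarily close to pointwise constant in $L^2$. A universal gap separates them from the others.

\begin{cor}\label{cor:gap}
If a compact Hermitian surface $(M,g)$ has $\V_{t,s}(g)<\frac{16\pi^2}{45}$, then one of the following holds:
\begin{itemize}
\item[(i)] $M$ is $\CP^2$ or a quotient of the ball;
\item[(ii)] $M$ is minimal and $c_2=0$;
\item[(iii)] $M$ is a minimal ruled surface of genus at least two, and $\chi>0$.
\end{itemize}
Conversely, $\nu_{t,s}(M)=0$ in each of these cases. The constant is sharp, since it is the total variance of the K\"ahler-Einstein metric on $\CP^1\times\CP^1$.
\end{cor}

Next we turn to higher dimensions. The expected analogue of Theorem \ref{thm:CN} for constant curvature is known as the Chen-Nie conjecture (\cite{CZ25}, \cite[Conjecture 2]{CL}). It concerns a compact Hermitian manifold on which $D^t_s$ has constant holomorphic sectional curvature $c$. It predicts that $g$ is K\"ahler if $c\neq0$, and that $D^t_s$ is flat if $c=0$ and $\chi\neq1$. For the Chern connection, Wang-Zheng \cite{WZ} proved the first assertion, and Qin-Tian \cite{QT} disproved the second in dimensions $n\geq7$. We show that the second assertion already fails in dimension three, for a one-parameter family of connections.

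\begin{thm}\label{thm:ex}
For each $n\geq3$ there is a compact non-K\"ahler Hermitian manifold of dimension $n$ with the following property. Whenever $(1-t+ts)^2+s^2=2$ and $s\neq\pm1$, the connection $D^t_s$ has zero holomorphic sectional curvature and is not flat. This applies to the Gauduchon connections with $t=1\pm\sqrt2$.
\end{thm}

The manifolds themselves are not new. They are the flat tori with warped complex structures studied in \cite{BSV} and \cite{KYZ}. We do not settle the case $c\neq0$, $\chi>0$, $n\geq 3$ of the conjecture.

The main step towards Theorem \ref{thm:main} is to write the difference of the two sides of \eqref{main} as a sum of two terms. The first is a multiple of $\int_M|W^+|^2-\frac{4\pi^2}3c_1^2$, where $W^+$ is the self-dual Weyl curvature. Gursky \cite{Gu} proved that this quantity is nonnegative for conformal classes of nonnegative Yamabe constant, and LeBrun \cite{L} proved it for conformal classes of symplectic type on del Pezzo surfaces. We obtain it for all Hermitian surfaces by combining three known tools: LeBrun's argument, the almost K\"ahler metrics that Apostolov-Dr\u{a}ghici \cite{AD} found in Hermitian conformal classes, and Gauduchon's degree \cite{G84}. The second term is the squared norm of an anti-self-dual form. It carries all the dependence on $(t,s)$ and determines the conformal factor.

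The paper is organized as follows. In section 2 we compute the total variance. Section 3 contains the estimate for $W^+$, and section 4 treats conformal changes. In section 5 we construct minimizing sequences, and in section 6 we prove Theorem \ref{thm:ex}. The remaining theorems are proved in section 7. All manifolds are connected. We refer to \cite{BHPV} for the classification of surfaces.

\section{Canonical connections}
Let $\{e_i\}$ be a local unitary frame of $T^{1,0}M$ with dual frame $\{\vp^i\}$. As in \cite{CN}, write the torsion forms of $\na^c$ as $T^i_{jk}\vp^j\wg\vp^k$ with $T^i_{jk}=-T^i_{kj}$, and put $p=t-ts$. By \cite[section 2]{CN},
\begin{align}
\na^{LC}e_i&=A_i^je_j+\ov{B_i^j}\,\bar e_j, & B_i^j&=\ov{T^k_{ij}}\vp^k,\label{LC}\\
D^t_se_i&=(A_i^j-p\gamma_i^j)e_j+s\ov{B_i^j}\,\bar e_j, & \gamma_i^j&=T^j_{ik}\vp^k-\ov{T^i_{jk}}\,\ov{\vp^k}.\label{D}
\end{align}
Here $A$ and $A-\gamma$ are the connection matrices of $\na^l$ and $\na^c$. Let $\Sigma$ be the complex line determined by $e_1$, and let $K$ denote the Riemannian sectional curvature. Setting all indices equal to $1$ in \cite[Lemma 2.4]{CN} gives
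\begin{equation}\label{HK}
H(\Sigma)=K(\Sigma)+(2-4\chi)\sum_r|T^1_{r1}|^2 .
\end{equation}

Except in section 6, $M$ is from now on a surface with its complex orientation. We have $\omega=g(J\cdot,\cdot)$, $|\omega|^2=2$ and $dV=\omega^2/2$. The self-dual and anti-self-dual parts of a 2-form $\alpha$ are written $\alpha^\pm$. Recall that $\Lambda^-$ consists of the real $(1,1)$-forms orthogonal to $\omega$. The curvature operator $\mathcal R$ of $\na^{LC}$ has diagonal blocks $W^\pm+\frac{s_g}{12}$ on $\Lambda^\pm$, where $s_g$ is the scalar curvature. We write $W^\pm(\alpha,\alpha)=\langle W^\pm\alpha,\alpha\rangle$, and $|W^\pm|^2$ is the sum of the squares of the eigenvalues. The $L^2$ norm is $\|\cdot\|$. For a K\"ahler metric, $\mathcal R\omega$ is the Ricci form and
\begin{equation}\label{WK}
W^+=\frac{s_g}8\,\omega\otimes\omega-\frac{s_g}{12}\,\mathrm{id},\qquad |W^+|^2=\frac{s_g^2}{24}.
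\end{equation}

On 1-forms we put $J\alpha=-\alpha\circ J$, so that $dJdu=2\sqrt{-1}\pa\bar\pa u$. The Lee form $\theta$ is defined by $d\omega=\theta\wg\omega$, and
\begin{equation}\label{Tlee}
T^i_{jk}=\tfrac12\big(\theta(e_j)\delta_{ik}-\theta(e_k)\delta_{ij}\big).
\end{equation}
Hence \eqref{HK} reads
\begin{equation}\label{HK2}
H(\Sigma)=K(\Sigma)+\frac{1-2\chi}4\,|\theta_{\Sigma^\perp}|^2,
\end{equation}
where $\theta_{\Sigma^\perp}$ is the restriction of $\theta$ to the orthogonal line.

Let $\rho^l=\sqrt{-1}\,d\operatorname{tr}A$ and $\rho^c=\sqrt{-1}\,d\operatorname{tr}(A-\gamma)$ be the Ricci forms of $\na^l$ and $\na^c$. Both represent $2\pi c_1$, and $\rho^c$ has type $(1,1)$. The structure equation of $\na^{LC}$ gives $\rho^l=\mathcal R\omega+2\sqrt{-1}B_1^2\wg\ov{B_1^2}$. By \eqref{Tlee} we have $\sqrt{-1}\operatorname{tr}\gamma=\frac12J\theta$, and we obtain
\begin{equation}\label{ricci}
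\rho^l=\mathcal R\omega+\tfrac14\big(|\theta|^2\omega-\theta\wg J\theta\big),\qquad \rho^c=\rho^l-\tfrac12dJ\theta .
\end{equation}

\begin{defn}
We associate with $g$ and $(t,s)$ the anti-self-dual form
\begin{equation}\label{beta}
\beta=\Big(\mathcal R\omega-\frac{1-2\chi}4\,\theta\wg J\theta\Big)^-=\Big(\rho^l+\frac\chi2\,\theta\wg J\theta\Big)^-.
\end{equation}
\end{defn}

\begin{prop}\label{prop:var}
On a compact Hermitian surface,
\begin{align}
\V_{t,s}(g)&=\frac1{30}\|W^-\|^2+\frac16\|\beta\|^2\label{var1}\\
&=\frac{4\pi^2}{45}(3c_2-c_1^2)+\frac1{30}\Big(\|W^+\|^2-\frac{4\pi^2}3c_1^2\Big)+\frac16\|\beta\|^2.\label{var2}
\end{align}
\end{prop}
\begin{proof}
The unit area form of $\Sigma\in\mathbb P_x$ is $\frac12(\omega+\phi)$, with $\phi\in\Lambda^-$ and $|\phi|^2=2$. This identifies $\mathbb P_x$ with a round sphere in $\Lambda^-$ carrying its uniform measure, and $\Sigma^\perp$ corresponds to $-\phi$. We have
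\begin{align*}
K(\Sigma)&=\tfrac14\langle\mathcal R\omega,\omega\rangle+\tfrac1{24}s_g+\tfrac12\langle\mathcal R\omega,\phi\rangle+\tfrac14W^-(\phi,\phi),\\
|\theta_{\Sigma^\perp}|^2&=\tfrac12|\theta|^2-\tfrac12\langle\theta\wg J\theta,\phi\rangle .
\end{align*}
Since $W^-$ is trace-free, \eqref{HK2} gives
\begin{equation}\label{harm}
H(\Sigma)-\ov H=\tfrac12\langle\beta,\phi\rangle+\tfrac14W^-(\phi,\phi).
\end{equation}
The first term is odd in $\phi$ and the second is even, so they are orthogonal. On the unit sphere of $\mathbb R^3$ the means of $x_1^2$, $x_1^4$, $x_1^2x_2^2$ are $\frac13$, $\frac15$, $\frac1{15}$. The two terms therefore have mean squares $\frac16|\beta|^2$ and $\frac1{30}|W^-|^2$, which proves \eqref{var1}. The signature formula
\begin{equation}\label{sig}
\|W^+\|^2-\|W^-\|^2=12\pi^2\sign(M)=4\pi^2(c_1^2-2c_2)
\end{equation}
turns \eqref{var1} into \eqref{var2}.
\end{proof}

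We record three consequences. First, \eqref{var1} and \eqref{sig} give
\begin{equation}\label{sigbound}
\V_{t,s}(g)\geq-\frac{2\pi^2}5\sign(M)=\frac{4\pi^2}{45}\Big(3c_2-\frac32c_1^2\Big).
\end{equation}
Second, for the Chern connection $\beta=(\rho^l)^-$. Then $4\pi^2c_1^2=\|(\rho^l)^+\|^2-\|\beta\|^2$, and so
\begin{equation}\label{chernbound}
\V_{1,0}(g)\geq-\frac{2\pi^2}3c_1^2 .
\end{equation}
Third, let $g$ be K\"ahler with constant scalar curvature, and put $m=(c_1\cdot[\omega])^2/[\omega]^2$. Then $\|W^+\|^2=\frac{4\pi^2}3m$ by \eqref{WK}, and $\|\beta\|^2=4\pi^2(m-c_1^2)$. Hence
\begin{equation}\label{csck}
\V_{t,s}(g)=\frac{4\pi^2}{45}(3c_2-c_1^2)+\frac{32\pi^2}{45}(m-c_1^2).
\end{equation}

\section{Self-dual Weyl curvature}
In this section we show that the middle term of \eqref{var2} is nonnegative. We start with two known integral formulas, due to Gauduchon \cite{G84} and Blair \cite{Bl}. Their error terms have opposite signs, and we will need both.

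\begin{lem}\label{lem:int}
Let $(M,J,g)$ be a compact almost Hermitian surface.
\begin{itemize}
\item[(i)] If $J$ is integrable, then $\frac32\int_MW^+(\omega,\omega)\,dV=\int_M\rho^c\wg\omega-\|\theta\|^2$.
\item[(ii)] If $d\omega=0$, then $\frac32\int_MW^+(\omega,\omega)\,dV=2\pi c_1\cdot[\omega]+\frac12\|\na^{LC}\omega\|^2$.
\item[(iii)] In all cases $\big(\frac32\int_MW^+(\omega,\omega)\,dV\big)^2\leq3\|W^+\|^2\int_M\omega^2$, and equality forces $|W^+|$ to be constant.
\end{itemize}
\end{lem}
\begin{proof}
The Weitzenb\"ock formula for the self-dual form $\omega$ gives
\begin{equation}\label{weitz}
2\|d\omega\|^2=\|\na^{LC}\omega\|^2+\int_M\Big(\frac23s_g-2W^+(\omega,\omega)\Big)dV .
\end{equation}
In case (i), $|d\omega|^2=|\na^{LC}\omega|^2=|\theta|^2$ by \eqref{LC} and \eqref{Tlee}. By \eqref{ricci},
$$\langle\rho^l,\omega\rangle=W^+(\omega,\omega)+\tfrac16s_g+\tfrac14|\theta|^2.$$
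Eliminating $s_g$ with \eqref{weitz}, we get $\int\rho^l\wg\omega=\frac32\int W^+(\omega,\omega)\,dV+\frac12\|\theta\|^2$. Stokes' theorem gives $\int dJ\theta\wg\omega=-\|\theta\|^2$, so (i) follows from \eqref{ricci}.

In case (ii), Blair's formula (see also \cite{L}) is $4\pi c_1\cdot[\omega]=\int(s_g+\frac12|\na^{LC}\omega|^2)\,dV$. We again eliminate $s_g$ with \eqref{weitz}.

Finally, $W^+$ is a trace-free symmetric endomorphism of a 3-dimensional space, so $W^+(\omega,\omega)^2\leq\frac83|W^+|^2$. The Cauchy-Schwarz inequality now gives (iii).
\end{proof}

Every Hermitian conformal class on a compact surface contains a Gauduchon metric \cite{G84}, that is, a metric with $\pa\bar\pa\omega=0$. Equivalently, its Lee form is coclosed. The next lemma is standard (compare \cite{Bu}).

\begin{lem}\label{lem:gaud}
Let $g$ be a Gauduchon metric on a compact surface, and put $v=\int_M\omega^2$.
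\begin{itemize}
\item[(i)] A real function $h$ with $\pa\bar\pa(h\omega)=0$ is constant.
\item[(ii)] Let $\rho$ be a closed real $(1,1)$-form, and put $\deg\rho=\int_M\rho\wg\omega$. There are a function $u$ and an anti-self-dual form $\alpha$ such that
$$\rho+dJdu=\frac{\deg\rho}{v}\,\omega+\alpha,\qquad \int_M\rho^2=\frac{(\deg\rho)^2}v-\|\alpha\|^2 .$$
\end{itemize}
\end{lem}
\begin{proof}
The operator $Lu=\langle dJdu,\omega\rangle$ is elliptic of index zero, and by the maximum principle its kernel is $\mathbb R$. So $\ker L^*=\{h:\pa\bar\pa(h\omega)=0\}$ is one-dimensional, which proves (i). It follows that the image of $L$ consists of the functions with integral zero. This gives the first equation in (ii). Squaring it and integrating gives the second.
\end{proof}

\begin{prop}\label{prop:weyl}
Every compact Hermitian surface $(M,J,g)$ satisfies
\begin{equation}\label{weyl}
\|W^+\|^2\geq\frac{4\pi^2}3c_1^2 .
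\end{equation}
If $c_1^2>0$ and equality holds, then $g$ is conformal to a K\"ahler-Einstein metric on $(M,J)$. If $M$ is of general type with minimal model $X$, then $\|W^+\|^2\geq\frac{4\pi^2}3c_1^2(X)$.
\end{prop}
\begin{proof}
Since $\|W^+\|$ is conformally invariant, we may take $g$ to be Gauduchon. For the first two assertions we may assume $c_1^2>0$. By Lemma \ref{lem:gaud}(ii), $(\deg\rho^c)^2\geq4\pi^2c_1^2\,v>0$. There are two cases.

(i) Suppose $\deg\rho^c<0$. By Lemma \ref{lem:int}(i) and (iii),
\begin{equation}\label{neg}
3v\|W^+\|^2\geq\big(\deg\rho^c-\|\theta\|^2\big)^2\geq(\deg\rho^c)^2,
\end{equation}
and \eqref{weyl} follows. If equality holds, then $\theta=0$, $|W^+|$ is constant, and $\alpha=0$ in Lemma \ref{lem:gaud}(ii). So $g$ is K\"ahler, $s_g$ is constant by \eqref{WK}, and $c_1$ is proportional to $[\omega]$. The Ricci form is then harmonic and cohomologous to a multiple of $\omega$, so $g$ is Einstein.

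(ii) Suppose $\deg\rho^c>0$. Here we follow \cite{AD} and \cite{L}. Let $\Omega$ be the self-dual part of the harmonic representative of $2\pi c_1$. It is closed, and
\begin{equation}\label{Omega}
2\pi c_1\cdot[\Omega]=\int_M\Omega^2\geq4\pi^2c_1^2>0 .
\end{equation}
Write $\Omega=h\omega+\zeta+\bar\zeta$ with $\zeta$ of type $(2,0)$. From $d\Omega=0$ we get $\pa(h\omega)=-\bar\pa\zeta$, so $h$ is constant by Lemma \ref{lem:gaud}(i). Since $h\deg\rho^c=\int\rho^c\wg\Omega>0$, we have $h>0$.

Hence $\Omega$ has no zeros. The metric $g'=|\Omega|\,g/\sqrt2$ is almost K\"ahler with fundamental form $\Omega$, for some almost complex structure $J'$. No form on the segment from $\omega$ to $\Omega$ has a zero, so $J'$ is homotopic to $J$ and has the same first Chern class. Applying Lemma \ref{lem:int}(ii) and (iii) to $g'$ and using \eqref{Omega}, we get
$$3\|W^+\|^2\geq\int_M\Omega^2\geq4\pi^2c_1^2 .$$

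If equality holds, then $(g',J')$ is K\"ahler with constant scalar curvature and $[\Omega]=2\pi c_1$. So it is K\"ahler-Einstein with $s_{g'}>0$. It remains to see that $J'=J$. Because $J$ is integrable, the complex bilinear extension of $W^+$ satisfies $W^+(\psi,\psi)=0$ for every form $\psi$ of type $(2,0)$ with respect to $J$ (see \cite{Bo}). As $\langle\psi,\psi\rangle=0$, formula \eqref{WK} for $(g',\Omega)$ gives $\langle\Omega,\psi\rangle=0$. Thus $\zeta=0$ and $J'=J$.

For the last assertion let $\varpi:M\to X$ be the contraction, and let $\rho_X$ be the pull-back of a Chern-Ricci form of $X$. Both $K_M-\varpi^*K_X$ and a positive multiple of $\varpi^*K_X$ are effective. Since $\pa\bar\pa\omega=0$, the Poincar\'e-Lelong formula gives $\deg\rho^c\leq\deg\rho_X\leq0$. So \eqref{neg} holds, and Lemma \ref{lem:gaud}(ii) gives $(\deg\rho^c)^2\geq(\deg\rho_X)^2\geq4\pi^2c_1^2(X)\,v$.
\end{proof}

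\section{Conformal changes and isosceles Hopf surfaces}
In this section we solve the equation $\beta=0$ in the conformal classes for which \eqref{weyl} is an equality. Let $g=e^{2f}g_0$, where $g_0$ is K\"ahler with fundamental form $\omega_0$ and Ricci form $\rho_0$. Put
\begin{equation}\label{xi}
\xi=e^{-2\chi f},\qquad u=\frac{\xi-1}{2\chi}\ \text{ if }\chi>0,\qquad u=-f\ \text{ if }\chi=0 .
\end{equation}
The substitution $\xi$ is the one used in \cite{CZ} and \cite{CN}.

\begin{lem}\label{lem:conf}
The form $\beta$ of $g$ is $\big(\rho_0+\xi^{-1}dJdu\big)^-$.
\end{lem}
\begin{proof}
Let $\Sigma$ be spanned by $g_0$-unit vectors $Y$ and $JY$. The usual formula for a conformal change gives
$$e^{2f}K(\Sigma)=K_0(\Sigma)-dJdf(Y,JY)-|df_{\Sigma^\perp}|_{g_0}^2.$$
Since $\theta=2df$, it follows from \eqref{HK2} that
$$e^{2f}H(\Sigma)=K_0(\Sigma)-dJdf(Y,JY)-2\chi|df_{\Sigma^\perp}|_{g_0}^2 .$$
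Comparing the parts that are odd in $\phi$, as in \eqref{harm}, we get $\beta=(\rho_0-dJdf+2\chi\,df\wg Jdf)^-$. Now use $du=-\xi\,df$.
\end{proof}

\begin{prop}\label{prop:csck}
Suppose that $M$ is compact and $g=e^{2f}g_0$, where $g_0$ is K\"ahler with constant scalar curvature. If $\beta=0$ for $g$, then $f$ is constant and $g$ is K\"ahler-Einstein.
\end{prop}
\begin{proof}
The form $\rho_0^-=\rho_0-\frac14s_{g_0}\omega_0$ is closed and anti-self-dual, hence $L^2$-orthogonal to exact forms. Pairing the equation $\xi\rho_0^-+(dJdu)^-=0$ with it gives $\int\xi|\rho_0^-|^2\,dV_{g_0}=0$. So $g_0$ is Einstein and $(dJdu)^-=0$. An exact self-dual form on a compact manifold vanishes. Hence $dJdu=0$, and $u$ is constant.
\end{proof}

\begin{defn}[\cite{CZ}]\label{def:adm}
An isosceles Hopf surface is the quotient of $\mathbb C^2\setminus\{0\}$ by the group generated by $\sigma(z_1,z_2)=(a_1z_1,a_2z_2)$, where $0<|a_1|=|a_2|=a<1$. Let $g_0$ be the Euclidean metric. A metric on the quotient is admissible if it lifts to $\xi^{-1}g_0$, where $\xi=\lambda|z|^2+\operatorname{Re}P$ is positive on $\mathbb C^2\setminus\{0\}$, $\lambda$ is a constant, and $P$ is a holomorphic quadratic form with $P\circ\sigma=a^2P$.
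\end{defn}

We will use the following theorem of Boyer \cite{Bo}. A compact Hermitian surface with $W^+=0$ has $d\theta=0$, and $\theta$ is exact if $b_1$ is even.

\begin{prop}\label{prop:hopf}
Let $(M,g)$ be a compact Hermitian surface with $W^+=0$, $c_1^2=0$ and $\beta=0$. Then either $g$ is K\"ahler and Ricci-flat, or $\chi=1$ and $(M,g)$ is finitely covered by an isosceles Hopf surface with an admissible metric.
\end{prop}
\begin{proof}
By Boyer's theorem, locally $g=e^{2f}g_0$ with $g_0$ K\"ahler, and $g_0$ is scalar-flat by \eqref{WK}. Its Ricci form $\rho_0=\rho^c+dJ\theta$ is globally defined and anti-self-dual, and it represents $2\pi c_1$. So $\|\rho_0\|^2=-4\pi^2c_1^2=0$. If $\theta$ is exact, Proposition \ref{prop:csck} finishes the proof.

Assume that $\theta$ is not exact. We identify the conformal class by an argument of Gauduchon \cite{G95}. Let $g_1$ be a Gauduchon metric conformal to $g$, with Levi-Civita connection $\na$. Its Lee form $\theta_1$ is harmonic and nonzero. Since the local metrics $g_0$ are Ricci-flat,
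$$\operatorname{Ric}_{g_1}=-\na\theta_1+\tfrac12\big(|\theta_1|^2g_1-\theta_1\otimes\theta_1\big).$$
Thus $\operatorname{Ric}_{g_1}(\theta_1,\theta_1)=-\frac12\langle\theta_1,d|\theta_1|^2\rangle$ has integral zero, and Bochner's formula gives $\na\theta_1=0$. Scale $g_1$ so that $|\theta_1|=2$. The universal cover then splits as $\mathbb R\times S^3$, with $g_1=dr^2+g_{S^3}$ and $\theta_1=-2dr$. With its K\"ahler metric $g_0=e^{2r}g_1$, it is the Euclidean $\mathbb C^2\setminus\{0\}$.

The deck transformations are holomorphic homotheties of $g_0$, so they lie in $\mathbb R_+\times U(2)$. Since $M$ is compact, one of them, say $\sigma$, has ratio $a<1$. It is diagonal in suitable unitary coordinates, so the quotient by $\sigma$ is an isosceles Hopf surface which finitely covers $M$.

Write $g=e^{2f}g_0$ on $\mathbb C^2\setminus\{0\}$, so that $f\circ\sigma=f-\log a$. We finish as in \cite[section 5]{CN}. By Lemma \ref{lem:conf}, $dJdu$ is a multiple of $\omega_0$. It is closed, so the multiple is constant. Since $\mathbb C^2\setminus\{0\}$ is simply connected, $u$ is a constant multiple of $|z|^2$ plus the real part of a holomorphic function. By Hartogs' theorem $u$ extends smoothly to the origin. For $\chi=0$ this contradicts $u\circ\sigma=u+\log a$.

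So $\chi>0$, and $\xi=\lambda|z|^2+\operatorname{Re}P$ with $P$ entire. The relation $\xi\circ\sigma=a^{2\chi}\xi$ gives $\xi(0)=0$, and we may take $P(0)=0$. As $\xi>0$ away from the origin, the minimum principle shows that $\lambda\neq0$. Applying $dJd$ to the same relation gives $a^2=a^{2\chi}$, so $\chi=1$. It follows that $P\circ\sigma=a^2P$, so every monomial of $P$ has degree two. Hence $g=\xi^{-1}g_0$ is admissible.
\end{proof}

\section{Minimizing sequences}
In this section we bound $\nu_{t,s}(M)$ from above for minimal surfaces.

\begin{prop}\label{prop:nef}
If $M$ is a minimal surface with $b_1$ even and nonnegative Kodaira dimension, then $\nu_{t,s}(M)\leq\frac{4\pi^2}{45}(3c_2-c_1^2)$.
\end{prop}
\begin{proof}
The canonical bundle of $M$ is semi-ample. Fix a K\"ahler class $\kappa$. Jian-Shi-Song \cite{JSS} proved that on a compact K\"ahler manifold with semi-ample canonical bundle, the class $-c_1+\ep\kappa$ contains a K\"ahler metric of constant scalar curvature for all small $\ep>0$. Put $k=-c_1\cdot\kappa\geq0$. For these metrics the number $m$ in \eqref{csck} is
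$$m=\frac{(c_1^2+\ep k)^2}{c_1^2+2\ep k+\ep^2\kappa^2}.$$
It tends to $c_1^2$ as $\ep\to0$, both when $c_1^2>0$ and when $c_1^2=0$.
\end{proof}

\begin{prop}\label{prop:odd}
If $M$ is a minimal surface with $b_1$ odd which is not of class VII with $b_2>0$, then $\nu_{t,s}(M)=0$.
\end{prop}
\begin{proof}
It suffices to find metrics for which $H$ stays bounded while the volume tends to zero. By \cite{BHPV} and \cite{Te}, $M$ is a properly elliptic, Kodaira, Hopf or Inoue surface.

Belgun \cite{Be} proved that all surfaces of the first three types, except the Hopf surfaces of class $0$, admit a Hermitian metric with nonzero parallel Lee form. The deck group of a Hopf surface of class $0$ is generated by a contraction $(b^kz_1+\lambda z_2^k,bz_2)$ with $\lambda\neq0$ and a commuting diagonal map of finite order \cite{Ko}. Letting $\lambda\to0$ deforms it to a Hopf surface which is not of class $0$. So for these three types we may assume that $\theta$ is parallel and $|\theta|=1$.

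Such a metric has $\omega=\theta\wg J\theta-dJ\theta$. Locally $\theta=dx$, $J\theta=dy+\alpha$ and $g=dx^2+(dy+\alpha)^2+g_B$, where the 1-form $\alpha$ and the metric $g_B$ are pulled back from a Riemann surface. The Hermitian metrics
$$g_\ep=g+(\ep-1)\big(\theta^2+(J\theta)^2\big)$$
have volume $\ep\operatorname{Vol}(g)$. The Lee form of $g_\ep$ is $\ep\theta$, of squared norm $\ep$. After rescaling $x$ and $y$ we have $g_\ep=dx^2+(dy+\sqrt\ep\,\alpha)^2+g_B$, so the sectional curvature stays bounded as $\ep\to0$. By \eqref{HK2}, so does $H$.

An Inoue surface is a quotient of $\{(w,z)\in\mathbb C^2: y=\operatorname{Im}w>0\}$. According to its type, it carries one of the two families
$$\frac{|dw|^2}{y^2}+\ep y|dz|^2,\qquad \frac{|dw|^2}{y^2}+\ep\Big|dz-\frac{\operatorname{Im}z-b\log y}{y}\,dw\Big|^2,$$
where $b$ is a real constant. These are due to Tricerri and Vaisman (see \cite{TW}). They are locally homogeneous, and their volume is proportional to $\ep$. The substitution $z'=\sqrt\ep z$ replaces $(\ep,b)$ by $(1,\sqrt\ep\,b)$, so $H$ again stays bounded.
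\end{proof}

On ruled surfaces the Chern connection behaves differently from all the others.

\begin{prop}\label{prop:ruled}
Let $M$ be a minimal ruled surface of genus $q\geq1$. Then $\nu_{1,0}(M)=\frac{16\pi^2}3(q-1)$, while $\nu_{t,s}(M)=0$ whenever $\chi>0$.
\end{prop}
\begin{proof}
There are two deformation classes of such surfaces, distinguished by the topological type of the sphere bundle \cite{Se}. Over any curve $C$ of genus $q$, both are represented by flat $\CP^1$-bundles with holonomy in $SO(3)$. One is the trivial bundle. For the other, send the first pair of standard generators of $\pi_1(C)$ to half-turns about perpendicular axes, and the remaining generators to the identity.

Give $C$ a metric of curvature $0$ if $q=1$ and $-1$ if $q\geq 2$, and give the fibres curvature $1$. This defines a locally product K\"ahler metric $g_0$, with $\omega_0=\omega_C+\omega_F$. If $q=1$, shrinking $C$ leaves $H$ unchanged and sends the volume to zero, so $\nu_{t,s}(M)=0$.

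Let $q\geq2$. Then $g_0$ is conformally flat and $\rho_0=\omega_F-\omega_C$. By \eqref{var1},
$$\V_{t,s}(g_0)=\frac{16\pi^2}3(q-1)=-\frac{2\pi^2}3c_1^2.$$
Together with \eqref{chernbound}, this proves the assertion for the Chern connection.

Now let $\chi>0$. For a positive function $\xi$ on $C$ put $g=\xi^{-1/\chi}g_0$. We have $dJd\xi=(\Delta\xi)\omega_C$, where $\Delta=\operatorname{div}\operatorname{grad}$ on $C$, and $\omega_C^-=\frac12(\omega_C-\omega_F)$. Lemma \ref{lem:conf} and \eqref{var1} give
\begin{equation}\label{ruledV}
\V_{t,s}(g)=\frac{4\pi}3\int_C\Big(\frac{\Delta\xi}{4\chi\xi}-1\Big)^2\omega_C .
\end{equation}
We will choose $\xi$ so that the integrand is bounded and supported in a thin collar.

Take $C$ with a simple closed geodesic of small length $\ell$. By the collar lemma, $C$ contains the cylinder $[-1,1]\times\mathbb R/\mathbb Z$ with metric $dr^2+\ell^2\cosh^2r\,dx^2$. Fix a smooth function $0\leq\eta(r)\leq1$, supported in $(-1,1)$ and not identically zero, and regard it as a function on $C$. Consider the lowest eigenvalue of the operator $-\Delta+4\chi-\mu\eta$. It depends continuously on $\mu$ and is positive for $\mu=0$. Using $\eta$ as a test function, we see that it is nonpositive when $\mu$ equals
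$$\mu_0=\frac{\int_{-1}^1(\eta'^2+4\chi\eta^2)\cosh r\,dr}{\int_{-1}^1\eta^3\cosh r\,dr}.$$
This number does not depend on $\ell$. So the lowest eigenvalue vanishes for some $\mu\in(0,\mu_0]$. A corresponding positive eigenfunction $\xi$ satisfies $\Delta\xi=(4\chi-\mu\eta)\xi$, and \eqref{ruledV} gives
$$\V_{t,s}(g)\leq\frac{4\pi}3\Big(\frac{\mu_0}{4\chi}\Big)^2\cdot2\ell\sinh1 .$$
Letting $\ell\to0$ finishes the proof.
\end{proof}

\section{Flat Hermitian tori}
In this section we prove Theorem \ref{thm:ex}, using the complex structures of \cite{BSV}. Let $C$ be an elliptic curve with flat coordinate $z$, and let $h$ be a nonconstant meromorphic function on $C$. Let $F$ be a flat real 4-torus, and use Euclidean coordinates $(w_1,w_2)\in\mathbb C^2$ on it. Give $M=C\times F$ the flat product metric $g$. Define $J$ by taking
$$dz,\qquad dw_1+h\,d\bar w_2,\qquad dw_2-h\,d\bar w_1$$
as a basis of $(1,0)$-forms. Near a pole of $h$, divide the last two forms by $h$.

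These forms span an isotropic subbundle for $g$, so they do define an orthogonal almost complex structure. Their exterior derivatives are divisible by $dz$, so $J$ is integrable. Since $h$ is not constant, $J$ is not parallel and $g$ is not K\"ahler.

Suppose that $(1-p)^2+s^2=2$, that is, $\chi=\frac12$. Then \eqref{HK} gives $H=K=0$.

To see that $D=D^t_s$ is not flat, choose a unitary frame with $e_1,e_2$ tangent to $F$ and $e_3$ a constant multiple of $\pa/\pa z$. Since $\na^{LC}e_3=0$, we have $A_3^j=B_3^j=0$. Since $J$ is constant along $F$, the forms $B_i^j$ vanish on vectors tangent to $F$. By \eqref{LC}, the only torsion component that can be nonzero is $b=T^3_{12}=-T^3_{21}$. It does not vanish identically, because $g$ is not K\"ahler. By \eqref{D},
$$De_3=p\,\bar b\,\big(\ov{\vp^2}\otimes e_1-\ov{\vp^1}\otimes e_2\big).$$
The connection $D$ is metric and $g(De_3,\bar e_3)=0$. Its curvature therefore satisfies
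$$R^D(e_1,\bar e_1,e_3,\bar e_3)=|D_{e_1}e_3|^2-|D_{\bar e_1}e_3|^2=-p^2|b|^2 .$$
When $\chi=\frac12$, the condition $s\neq\pm1$ forces $p\neq0$, so $D$ is not flat.

For $n>3$, take the product of $M$ with a flat complex torus of dimension $n-3$. The metric is still flat, and the computation is unchanged. This proves Theorem \ref{thm:ex}.

\section{Proof of the theorems}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The inequality follows from \eqref{var2} and \eqref{weyl}. Equality holds exactly when $\beta=0$ and $\|W^+\|^2=\frac{4\pi^2}3c_1^2$, which forces $c_1^2\geq0$. If $c_1^2>0$, then $g$ is conformal to a K\"ahler-Einstein metric by Proposition \ref{prop:weyl}, and the conformal factor is constant by Proposition \ref{prop:csck}. If $c_1^2=0$, then $W^+=0$ and Proposition \ref{prop:hopf} applies.

Conversely, a K\"ahler-Einstein metric has $m=c_1^2$ in \eqref{csck}, so it gives equality. In case (ii), $g$ is conformally flat, $\beta=0$ by Lemma \ref{lem:conf}, and $c_1^2=c_2=0$. Thus both sides of \eqref{main} vanish.
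\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inf}]
Chern numbers are deformation invariants. By Theorem \ref{thm:main}, $\nu_{t,s}(M)$ is therefore at least the right side of \eqref{inf}. If $M$ is minimal and not of class VII with $b_2>0$, the stated values follow from Propositions \ref{prop:nef}, \ref{prop:odd} and \ref{prop:ruled}.

Suppose that $M$ is not minimal, or is of class VII with $b_2>0$. If $M$ is not of general type, then $c_1^2<0$ and $\sign(M)<0$, since $M$ is not rational. The lower bound \eqref{sigbound} is then strictly larger than the right side of \eqref{inf}.

If $M$ is of general type, then $3c_2-c_1^2>0$, and every deformation of $M$ is a non-minimal surface of general type \cite{BHPV}. Proposition \ref{prop:weyl} gives $\|W^+\|^2\geq\frac{4\pi^2}3(c_1^2+1)$ on each of them. By \eqref{var2}, $\nu_{t,s}(M)$ exceeds the right side of \eqref{inf} by at least $\frac{2\pi^2}{45}$.
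\end{proof}

\begin{remk}
Among rational surfaces, \eqref{inf} holds for $\CP^2$, for $\CP^1\times\CP^1$, and for $\CP^2$ blown up at $k$ points with $3\leq k\leq8$. Indeed, these deformation classes contain K\"ahler-Einstein surfaces \cite{Ti}. It fails for $k\geq10$ by \eqref{sigbound}. We leave the cases $k=1,2,9$ open.
\end{remk}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
By Noether's formula, $c_1^2+c_2$ is divisible by $12$, so $3c_2-c_1^2$ is divisible by $4$. The hypothesis and \eqref{main} therefore give $c_1^2\geq3c_2$. By \eqref{sigbound} we also have $\sign(M)\geq0$.

Let $X$ be a minimal model of $M$. Each blow-up lowers $c_1^2-3c_2$ by $4$ and the signature by $1$. If $X$ is $\CP^2$ or of general type, then $c_1^2(X)\leq3c_2(X)$. So $M=X$, and the equality case of the Miyaoka-Yau inequality gives (i). If $X$ is a $\CP^1$-bundle over a curve of genus $q$, then $\sign(X)=0$, so $M=X$. Here $c_1^2-3c_2=4(q-1)$, so $q\geq1$. We obtain (ii) if $q=1$, and (iii) if $q\geq2$ by Proposition \ref{prop:ruled}. In all other cases $c_1^2(X)\leq0\leq c_2(X)$, so $M=X$ and (ii) holds.

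A minimal surface with $c_2=0$ has $c_1^2=0$, and it is neither rational nor of class VII with $b_2>0$. So the converse follows from Theorem \ref{thm:inf}, together with the Fubini-Study metric on $\CP^2$. Finally, $\CP^1\times\CP^1$ has $3c_2-c_1^2=4$, which gives the last assertion.
\end{proof}

\begin{remk}\label{rem:recover}
To recover Theorem \ref{thm:CN}, suppose that $\V_{t,s}(g)=0$, so that $W^-=0$ and $\beta=0$. In cases (i) and (ii) of Corollary \ref{cor:gap} we have $c_1^2=3c_2$, and the equality case of Theorem \ref{thm:main} applies. In case (iii) the signature vanishes, so $W^+=0$. By Boyer's theorem, $g$ is conformal to a scalar-flat K\"ahler metric. That metric is Ricci-flat by Proposition \ref{prop:csck}, which contradicts $c_1^2<0$.
\end{remk}

\begin{thebibliography}{99}
\bibitem{ADM} V. Apostolov, J. Davidov, O. Mu\v{s}karov, \emph{Compact self-dual Hermitian surfaces}, Trans. Amer. Math. Soc. 348 (1996), 3051--3063.
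\bibitem{AD} V. Apostolov, T. Dr\u{a}ghici, \emph{Hermitian conformal classes and almost K\"ahler structures on 4-manifolds}, Differential Geom. Appl. 11 (1999), 179--195.
\bibitem{BG} A. Balas, P. Gauduchon, \emph{Any Hermitian metric of constant non-positive (Hermitian) holomorphic sectional curvature on a compact complex surface is K\"ahler}, Math. Z. 190 (1985), 39--43.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex surfaces}, second edition, Springer, 2004.
\bibitem{Be} F. Belgun, \emph{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. 317 (2000), 1--40.
\bibitem{Bl} D. Blair, \emph{The ``total scalar curvature'' as a symplectic invariant and related results}, Proceedings of the 3rd Congress of Geometry (Thessaloniki, 1991), 79--83.
\bibitem{BSV} L. Borisov, S. Salamon, J. Viaclovsky, \emph{Twistor geometry and warped product orthogonal complex structures}, Duke Math. J. 156 (2011), 125--166.
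\bibitem{Bo} C. Boyer, \emph{Conformal duality and compact complex surfaces}, Math. Ann. 274 (1986), 517--526.
\bibitem{Bu} N. Buchdahl, \emph{On compact K\"ahler surfaces}, Ann. Inst. Fourier 49 (1999), 287--302.
\bibitem{CN} H. Chen, X. Nie, \emph{Compact Hermitian surfaces with pointwise constant Gauduchon holomorphic sectional curvature}, arXiv:2201.13083.
\bibitem{CL} S. Chen, J. Li, \emph{Compact balanced threefolds and LCK manifolds with constant holomorphic sectional curvature}, arXiv:2608.05598.
\bibitem{CZ} S. Chen, F. Zheng, \emph{On Strominger space forms}, J. Geom. Anal. 32 (2022).
\bibitem{CZ25} S. Chen, F. Zheng, \emph{Canonical metric connections with constant holomorphic sectional curvature}, arXiv:2501.03032.
\bibitem{CZ26} S. Chen, F. Zheng, \emph{Locally conformally K\"ahler manifolds with constant Levi-Civita or Bismut holomorphic sectional curvature}, arXiv:2608.01893.
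\bibitem{G84} P. Gauduchon, \emph{La 1-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. 267 (1984), 495--518.
\bibitem{G95} P. Gauduchon, \emph{Structures de Weyl-Einstein, espaces de twisteurs et vari\'et\'es de type $S^1\times S^3$}, J. Reine Angew. Math. 469 (1995), 1--50.
\bibitem{G97} P. Gauduchon, \emph{Hermitian connections and Dirac operators}, Boll. Un. Mat. Ital. B (7) 11 (1997), 257--288.
\bibitem{Gu} M. Gursky, \emph{The Weyl functional, de Rham cohomology, and K\"ahler-Einstein metrics}, Ann. of Math. 148 (1998), 315--337.
\bibitem{HW} Z. Huang, X. Wan, \emph{Compact locally conformal K\"ahler manifolds with constant Chern holomorphic sectional curvature}, arXiv:2606.24425.
\bibitem{JSS} W. Jian, Y. Shi, J. Song, \emph{A remark on constant scalar curvature K\"ahler metrics on minimal models}, Proc. Amer. Math. Soc. 147 (2019), 3507--3513.
\bibitem{KYZ} G. Khan, B. Yang, F. Zheng, \emph{The set of all orthogonal complex structures on the flat 6-tori}, Adv. Math. 319 (2017), 451--471.
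\bibitem{Ko} K. Kodaira, \emph{On the structure of compact complex analytic surfaces, II}, Amer. J. Math. 88 (1966), 682--721.
\bibitem{L} C. LeBrun, \emph{Weyl curvature, del Pezzo surfaces, and almost-K\"ahler geometry}, J. Geom. Anal. 25 (2015), 1744--1772.
\bibitem{QT} X. Qin, Y. Tian, \emph{Chern holomorphic sectional curvature: canonical ampleness, rigidity, and flatness counterexamples}, arXiv:2609.25762.
\bibitem{SS} T. Sato, K. Sekigawa, \emph{Hermitian surfaces of constant holomorphic sectional curvature}, Math. Z. 205 (1990), 659--668.
\bibitem{Se} W. Seiler, \emph{Deformations of ruled surfaces}, J. Reine Angew. Math. 426 (1992), 203--219.
\bibitem{Te} A. Teleman, \emph{Projectively flat surfaces and Bogomolov's theorem on class $VII_0$ surfaces}, Internat. J. Math. 5 (1994), 253--264.
\bibitem{Ti} G. Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. 101 (1990), 101--172.
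\bibitem{TW} V. Tosatti, B. Weinkove, \emph{The Chern-Ricci flow on complex surfaces}, Compos. Math. 149 (2013), 2101--2138.
\bibitem{WZ} Q. Wang, F. Zheng, \emph{Compact Hermitian manifolds of nonzero constant Chern holomorphic sectional curvature are K\"ahler}, arXiv:2612.20899.
\bibitem{ZZ} Q. Zhao, F. Zheng, \emph{On Gauduchon K\"ahler-like manifolds}, J. Geom. Anal. 32 (2022).
\end{thebibliography}

\end{document}
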